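\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmple}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\geg}{\mathfrak g}
\newcommand{\gz}{\mathfrak z}
\newcommand{\sD}{\mathsf D}
\newcommand{\ii}{\mathbf i}
\newcommand{\del}{\partial}
\DeclareMathOperator{\gr}{Gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\term}[1]{\textbf{\emph{#1}}}

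\begin{document}

\title{Deformations of mixed period maps without curvature conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the admissible deformations, with fixed source and monodromy, of the period map of any admissible variation of graded-polarized mixed Hodge structure. Such period maps have a smooth fine moduli space with finitely many components, each homogeneous under the centralizer of the monodromy. This removes the plurisubharmonicity and boundedness hypotheses from a theorem of Pearlstein and Peters. We also show that bounded infinitesimal deformations are flat even when the variation is not admissible, and we find the optimal growth conditions at infinity in both settings.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}

S.~Arakelov \cite{ara} proved that a non-isotrivial family of curves of genus at least two over a fixed punctured curve is rigid. For abelian varieties this fails, and G.~Faltings \cite{fal} identified the deformations with the monodromy invariant infinitesimal isometries of Hodge type $(-1,1)$. C.~Peters \cite{pet} extended this to pure variations of any weight over a quasi-projective base. Global counterparts in the pure case are P.~Deligne's description of the variations on a given local system \cite{del} and J.~Noguchi's theorem on spaces of maps to locally symmetric varieties \cite{nog}; see \cite{dss} for recent applications of the latter.

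The mixed case was taken up by G.~Pearlstein and C.~Peters \cite{pp}. Their main theorem\footnote{We quote \cite{pp} from the arXiv version.} concerns an admissible period map on a quasi-projective manifold and an admissible horizontal infinitesimal deformation $\eta$. It states \cite[Theorem 6.2.1]{pp} that $\eta$ is flat provided that
\begin{enumerate}
\item[(i)] $\eta$ satisfies certain pointwise identities which make $\|\eta\|^2$ plurisubharmonic, and
\item[(ii)] the mixed Hodge norm $\|\eta\|$ is bounded.
\end{enumerate}
Conversely, small flat $\eta$ give deformations. Hypothesis (i) is there because the horizontal curvature of a mixed period domain has no sign. Hypothesis (ii) is there because an invariant section over a punctured disk can have unbounded norm \cite[\S5.11]{pp}. The resulting rigidity criterion \cite[Theorem 6.2.6]{pp} treats six classes of variations, each in specified directions.

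\subsection{Main results}

Let $D$ be a period domain for graded-polarized mixed Hodge structures on $(H,W,Q)$, and let $F$ be a period map to $D$ on a connected complex manifold $S$, with monodromy group $\Gamma$. We write $\geg$ for the Lie algebra of complex endomorphisms that preserve $W$ and are infinitesimal isometries on $\gr^W$, and
\[
\gz=\geg^\Gamma
\]
for the centralizer of the monodromy. Through the Deligne splitting, an infinitesimal deformation of $F$ is a section $\eta$ of $\bigoplus_{p<0}\geg^{p,q}$. It is \term{horizontal} if only $p=-1$ occurs. The papers \cite{pet,pp} deal with horizontal deformations; we allow all directions.

We call $S$ \term{compactifiable} if it is the complement of a normal crossing divisor in a compact complex manifold, which need not be K\"ahler. We fix such a compactification and write $w$ for the coordinate on a disk transversal to the boundary.

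The first result has no hypothesis on $F$ or $S$.

\begin{thm*}[=Theorem~\ref{thm:I}]
An infinitesimal deformation $\eta$ of a mixed period map $F$ satisfies one of the following.
\begin{itemize}
\item It is flat, has constant norm, and is tangent to the deformation $e^{t\eta}F$.
\item The norm of one of its weight components is a non-constant plurisubharmonic function.
\end{itemize}
If $S$ is compactifiable and $\|\eta\|$ is bounded, or only $o(\log|w|^{-1})$, the first case holds.
\end{thm*}

So under (ii) one can drop (i), admissibility and quasi-projectivity. If one keeps admissibility instead, then both (i) and (ii) can be dropped.

\begin{thm*}[=Theorem~\ref{thm:III}]
Let $S$ be compactifiable and $F$ admissible. For an infinitesimal deformation $\eta$ the following are equivalent:
\begin{itemize}
\item $\eta$ is admissible;
\item $\eta$ is tangent to a family of admissible period maps;
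\item $\eta$ is flat;
\item $\|\eta\|$ is constant;
\item on each transversal disk $\|\eta\|=O(|w|^{-a})$ for some $a<1/m$, where $m$ is the order of the semisimple part of the local monodromy.
\end{itemize}
These deformations form the space $\gz/F^0\gz$, and the horizontal ones form $\bigoplus_q\gz^{-1,q}$.
\end{thm*}

The third result describes all admissible period maps with the monodromy of $F$, not only those close to $F$. For $x\in D$ let $P_x$ be the endomorphism acting as $p$ on the Deligne summand $I_x^{p,q}$. Fix a base point $o$.

\begin{thm*}[=Theorem~\ref{thm:II}]
Let $S$ be compactifiable and $F$ admissible. Evaluation at $o$ identifies the admissible period maps having the same monodromy representation as $F$ with
\[
\{x\in D\mid P_x-P_{F(o)}\text{ commutes with }\Gamma\}.
\]
This is a closed complex submanifold of $D$ with finitely many components, each homogeneous under the centralizer of $\Gamma$. It is a fine moduli space, also for non-reduced parameter spaces. A period map $F'$ with this monodromy is admissible if and only if its mixed Hodge metric is bounded by a constant multiple of that of $F$.
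\end{thm*}

Both growth conditions above are optimal, and with no condition at infinity the conclusions are false (Examples~\ref{ex:pole} and \ref{ex:log}). Example~\ref{ex:pole} also shows that admissibility need not survive a small horizontal deformation, so that \cite[Lemma 6.1.1]{pp} requires a condition at infinity. In fact admissibility is a closed analytic condition (Corollary~\ref{cor:closed}).

\subsection{Boundedness results and method}

We do not estimate $\|\eta\|$ in one step. One half of the Gauss--Manin connection turns out to preserve the Deligne weight grading. As a result, once the components of $\eta$ of weight $>\ell$ have constant norm, the component of weight $\ell$ is a pluriharmonic section of a \emph{pure} variation. For admissible variations and deformations that component is then also bounded (Proposition~\ref{prop:bounded}), so it has constant norm in its turn. Global information thus enters at each weight, which is why the local counterexample of \cite{pp} does no harm.

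The decomposition of the connection is due to Pearlstein \cite{higgs}. In the pure case the operators $\sD',\sD''$ are those of Deligne, see \cite{zuc,sim}. Plurisubharmonicity arguments for pure variations go back to P.~Griffiths and W.~Schmid \cite[\S7]{sch}, see also \cite{bru}, and S.~Filip \cite{fil} used a related argument for a variation with two weights in Teichm\"uller dynamics. Along the way we reprove the fixed part and rigidity theorems of J.~Steenbrink and S.~Zucker \cite[\S4]{sz}, because we need them without a K\"ahler hypothesis. Over an algebraic base, their mixed Hodge theory on curves offers another route to the implication ``admissible $\Rightarrow$ flat''. We use only the local results collected in Appendix~\ref{app}.

\subsection{Geometric applications}

We obtain necessary and sufficient conditions for rigidity of any admissible variation (Corollary~\ref{cor:rigid}). In particular, rigidity of the extension data depends only on the weight-filtered local system. For higher normal functions this gives an unconditional criterion in every weight, whereas \cite[\S7.3]{pp} has to assume a norm estimate below weight $-2$. We also give a rigid normal function whose graded variation is not rigid.

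\subsection{Structure of the paper}

Section~\ref{sec:dom} fixes notation. Section~\ref{sec:dg} proves plurisubharmonicity and Section~\ref{sec:norm} the norm estimates. The main theorems are proved in Section~\ref{sec:def}, and Section~\ref{sec:ex} contains the examples.

\section{Mixed period domains and Hodge metrics}\label{sec:dom}

\subsection{The Deligne splitting}

Let $(V,W,F)$ be a real mixed Hodge structure. Its Deligne splitting \cite[Theorem 2.13]{cks} is the unique bigrading $V_\bC=\bigoplus I^{p,q}$ such that
\[
F^p=\bigoplus_{a\ge p}I^{a,b},\qquad W_k=\bigoplus_{a+b\le k}I^{a,b},\qquad
\overline{I^{q,p}}\equiv I^{p,q}\mod\bigoplus_{a<p,\,b<q}I^{a,b}.
\]
It is compatible with morphisms, duals and tensor products. Put $U^p=\bigoplus_qI^{p,q}$. For a vector $v$ we write $v^p$ for its component in $U^p$, and $v_k$ for its \term{weight component} in $\bigoplus_{p+q=k}I^{p,q}$. We shall use the subspaces
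\begin{equation}\label{eq:psi}
\Psi^{p,q}=\bar F^q\cap W_{p+q}+\sum_k\bar F^{k-p+1}\cap W_k .
\end{equation}
This is the sum of $\overline{I^{q,p}}$ and of all $\overline{I^{b,a}}$ with $a<p$. The congruence above and a dimension count give
\begin{equation}\label{eq:psi2}
\Psi^{p,q}=I^{p,q}\oplus\bigoplus_{a<p}U^a,\qquad I^{p,q}=F^p\cap\Psi^{p,q}.
\end{equation}

The splitting identifies $V_\bC$ with $\gr^WV_\bC$. If the graded pieces are polarized, we transport their Hodge metrics to $V_\bC$ and obtain the \term{mixed Hodge metric} $h_F$, with norm $\|\cdot\|$. The $I^{p,q}$ are mutually orthogonal.

\subsection{Period domains and period maps}

Fix a real vector space $H$ with a weight filtration $W$, forms $Q_k$ on $\gr^W_k$, and Hodge numbers. Let $D_k\subset\check D_k$ be the period domain of $\gr_k^W$ and its compact dual. Let $D\subset\check D$ be the spaces of filtrations of $H_\bC$ that induce on each $\gr^W_k$ a point of $D_k$, respectively $\check D_k$.

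The group $G_\bC$ of complex automorphisms of $(H,W,Q)$ has Lie algebra $\geg$ and is transitive on $\check D$. The subgroup $G$ of elements that are real on $\gr^W$ preserves $D$ and contains the real group $G_\bR$. Each $x\in D$ makes $\geg$ a mixed Hodge substructure of $\End H$ of weights $\le0$, and
\[
T_xD=\geg/F^0\geg\simeq\bigoplus_{p<0}U^p\geg .
\]
Let $\pi^p_x$ be the projector of $H_\bC$ onto $U^p_x$, so that $P_x=\sum p\,\pi_x^p$. By \eqref{eq:psi} and \eqref{eq:psi2} these operators depend smoothly and semi-algebraically on $x$.

Let $\tilde S$ be the universal cover of $S$, with base point $o$, and let $\rho:\pi_1(S)\to G_\bR$ be a representation with image $\Gamma$. A \term{period map} with monodromy $\rho$ is a $\rho$-equivariant holomorphic map $F:\tilde S\to D$ satisfying Griffiths transversality. For discrete $\Gamma$ it descends to the usual map $S\to\Gamma\backslash D$, but we do not need discreteness. We write $\cH$ for the associated variation and $\geg(\cH)\subset\End\cH$ for the subvariation with fiber $\geg$. All variations are real and graded-polarized.

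\section{Differential geometry}\label{sec:dg}

In this section $\cV$ is any variation of mixed Hodge structure on a connected complex manifold $S$, with flat connection $\nabla$.

\subsection{The two halves of the Gauss--Manin connection}

The following lemma is essentially contained in \cite[\S5]{higgs}.

\begin{lemma}\label{lem:conn}
One has $\nabla^{1,0}=\del+\theta$ and $\nabla^{0,1}=\bar\del+\tau$, where
\[
\del:I^{p,q}\to I^{p,q},\quad \tau:I^{p,q}\to I^{p+1,q-1},\quad
\bar\del:U^p\to U^p,\quad\theta:U^p\to U^{p-1}.
\]
\end{lemma}

\begin{proof}
The operator $\nabla^{1,0}$ preserves $W$ and $\bar F$ and sends $F^p$ to $F^{p-1}$. So it sends sections of $I^{p,q}$ into $F^{p-1}\cap\Psi^{p,q}=I^{p,q}\oplus U^{p-1}$. The operator $\nabla^{0,1}$ preserves $W$ and $F$ and sends $\bar F^q$ to $\bar F^{q-1}$. By \eqref{eq:psi} it sends sections of $I^{p,q}$ into $F^p\cap\Psi^{p+1,q-1}=I^{p+1,q-1}\oplus U^p$.
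\end{proof}

Give an $(r,s)$-form with values in $U^p$ the \term{degree} $r+p$. Then $\sD'=\del+\tau$ has degree $1$ and $\sD''=\bar\del+\theta$ has degree $0$. Sorting $\nabla^2=0$ by degree gives
\begin{equation}\label{eq:anti}
(\sD')^2=(\sD'')^2=\sD'\sD''+\sD''\sD'=0 .
\end{equation}
Both operators preserve $W$ and induce the corresponding operators of $\gr^W\cV$. By Lemma~\ref{lem:conn}, $\sD'$ even preserves the weight grading:
\begin{equation}\label{eq:graded}
(\sD'v)_k=\sD'(v_k).
\end{equation}

\subsection{Plurisubharmonicity of weight components}

\begin{lemma}\label{lem:bochner}
Let $\cV$ be pure and let $b$ be a smooth section with $\sD''\sD'b=0$. Then $\|b\|$ is plurisubharmonic. If $\|b\|$ is constant, then $\sD'b=0$.
\end{lemma}

\begin{proof}
We may restrict to a disk with coordinate $z$. In the pure case $\del+\bar\del$ is a metric connection; write $\del_z,\del_{\bar z}$ for its covariant derivatives. Moreover $\theta=\vartheta\,dz$ and $\tau=\vartheta^*d\bar z$, where $\vartheta^*$ is the adjoint of $\vartheta$. The equations $\sD''\sD'b=0$ and $\sD'\sD''b=0$ read
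\[
\del_{\bar z}\del_zb=\vartheta\vartheta^*b,\qquad\del_z\del_{\bar z}b=\vartheta^*\vartheta b .
\]
Hence $u=\|b\|^2$ satisfies
\[
u_{z\bar z}=\|\del_zb\|^2+\|\del_{\bar z}b\|^2+\|\vartheta b\|^2+\|\vartheta^*b\|^2 .
\]
This proves the second assertion. It also gives
\[
|u_z|^2\le u\,(\|\del_zb\|+\|\del_{\bar z}b\|)^2\le2u\,u_{z\bar z}.
\]
So $\sqrt{u+\varepsilon}$ is subharmonic for all $\varepsilon>0$, and therefore so is $\sqrt u$.
\end{proof}

\begin{dfn}
A smooth section $\eta$ of $\bigoplus_{p<n}U^p$ is \term{flat modulo $\cF^n$} if it is locally congruent modulo $\cF^n$ to a holomorphic section $\xi$ of $\cV$ with $\nabla\xi\in\Omega^1_S\otimes\cF^{n-1}$.
\end{dfn}

For $n\gg0$ this means that $\eta$ is flat. Infinitesimal deformations will be the case $n=0$.

\begin{thm}\label{thm:psh}
Let $\eta$ be flat modulo $\cF^n$.
\begin{enumerate}
\item If $\|\eta_k\|$ is constant for all $k>\ell$, then $\|\eta_\ell\|$ is plurisubharmonic.
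\item If all $\|\eta_k\|$ are constant, then each component $\eta^p$ is flat.
\end{enumerate}
\end{thm}

\begin{proof}
Both $\nabla\xi$ and $\nabla(\eta-\xi)$ have only terms of degree $\ge n$. Therefore
\begin{equation}\label{eq:chain}
\sD''\eta^p+\sD'\eta^{p-1}=0\qquad(p<n).
\end{equation}
Applying $\sD'$ and using \eqref{eq:anti}, we find $\sD''\sD'\eta=0$.

Suppose that $\sD'\eta_k=0$ for all $k>\ell$, which is true for large $\ell$. Then $\sD'\eta=\sD'(\sum_{k\le\ell}\eta_k)$. So the image $b$ of $\eta_\ell$ in the pure variation $\gr^W_\ell\cV$ satisfies $\sD''\sD'b=0$. By Lemma~\ref{lem:bochner}, $\|\eta_\ell\|=\|b\|$ is plurisubharmonic. If it is constant, then $\sD'b=0$, and \eqref{eq:graded} gives $\sD'\eta_\ell=0$.

Descending induction on $\ell$ now proves (1), and shows that $\sD'\eta=0$ under the hypothesis of (2). In that case $\sD'\eta^p=0$ for every $p$, by degree, and $\sD''\eta^p=0$ by \eqref{eq:chain}.
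\end{proof}

For $S=\bar S-\Sigma$ compactifiable, a \term{transversal disk} is a holomorphic disk in $\bar S$ that meets $\Sigma$ only at its center $w=0$, transversally and at a smooth point of $\Sigma$.

\begin{corr}\label{cor:liou}
Let $\eta$ be flat modulo $\cF^n$. Suppose that
\begin{enumerate}
\item[(a)] $S$ is compactifiable and $\|\eta\|=o(\log|w|^{-1})$ on each transversal disk, or
\item[(b)] every continuous plurisubharmonic function on $S$ is constant.
\end{enumerate}
Then all $\|\eta_k\|$ are constant and all $\eta^p$ are flat.
\end{corr}

\begin{proof}
By Theorem~\ref{thm:psh} it suffices to show, in case (a), that a continuous plurisubharmonic function $\varphi\le\|\eta\|$ is constant. Take coordinates $(w,s')$ at a smooth point of $\Sigma=\{w=0\}$. For fixed $s'$ and $\varepsilon>0$ the function $\varphi+\varepsilon\log|w|$ tends to $-\infty$ as $w\to0$. The maximum principle and $\varepsilon\to0$ give $\varphi(w,s')\le\max_{|w'|=r}\varphi(w',s')$ for $0<|w|\le r$.

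Thus $\varphi$ is locally bounded above near the smooth part of $\Sigma$, and extends plurisubharmonically across it. It then extends across the singular locus of $\Sigma$, which has codimension $\ge2$ \cite{gr}. As $\bar S$ is compact, $\varphi$ is constant.
\end{proof}

\section{Norm estimates}\label{sec:norm}

\subsection{Moderate growth}

In this subsection and the next, $\cV$ is an admissible variation on $\Delta^*$ with unipotent monodromy $e^N$. Let $V$ be its complex space of multivalued flat sections, with a fixed norm $|\cdot|$, and let $(F_\infty,M)$ be the limit mixed Hodge structure. Put $w=e^{2\pi\ii z}$ and $y=\operatorname{Im}z$. After shrinking $\Delta$ we can write
\[
F(z)=e^{zN}\gamma(w)F_\infty,
\]
with $\gamma$ holomorphic on $\Delta$, preserving $W$, and $\gamma(0)=1$. All estimates are for $0\le\operatorname{Re}z\le1$ and $y\to\infty$. A function is \term{moderate} if it is $O(y^\kappa)$ for some $\kappa$.

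\begin{lemma}\label{lem:mod}
There is a $\kappa$ such that $y^{-\kappa}|v|\le\|v\|_{F(z)}\le y^\kappa|v|$ for all $v\in V$.
\end{lemma}

\begin{proof}
This holds on $\gr^WV$ by (A1) of Appendix~\ref{app}. In particular the projectors onto the Hodge summands $H^{p,q}$ of $\gr^WV$, being orthogonal, are moderate. It remains to show that the Deligne isomorphism $\gr^WV\to V$ and its inverse are moderate.

Choose a splitting $\sigma_\infty:\gr^WV\to V$ of $W$ compatible with $F_\infty$. With $g=e^{zN}\gamma(w)$, the splitting $\sigma=g\,\sigma_\infty(\gr^Wg)^{-1}$ is compatible with $F(z)$, and $\sigma^{\pm1}$ are moderate. The moderate operator $u=\sigma^{-1}\bar\sigma$ has the form $1+\sum_{j>0}u_j$, where $u_j$ lowers the weight by $j$.

We solve $\alpha=u\beta$ with $\alpha=1+\sum\alpha_j$ and $\beta=1+\sum\beta_j$ of the same form. We require that $\alpha_j$ has only Hodge types $(a,b)$ with $a\ge0$, and $\beta_j$ only types with $a<0$. The equations
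\[
\alpha_j-\beta_j=u_j+\sum_{0<i<j}u_i\beta_{j-i}
\]
determine $\alpha$ and $\beta$ recursively and show that $\alpha^{\pm1}$ are moderate.

Now $\sigma\alpha(H^{p,q})\subset F^p$, while $\bar\sigma\beta(H^{p,q})\subset\Psi^{p,q}$ by \eqref{eq:psi}. Since $\sigma\alpha=\bar\sigma\beta$, this splitting sends $H^{p,q}$ to $I^{p,q}$. So $\sigma\alpha$ is the Deligne isomorphism.
\end{proof}

A section $\eta$ on $\Delta^*$ that is flat modulo $\cF^n$ is called \term{regular} if $\eta\equiv e^{zN}f(w)$ modulo $\cF^n$ for some $V$-valued function $f$ holomorphic at $w=0$. Flat sections are regular.

\begin{corr}\label{cor:reg}
If $\eta$ is flat modulo $\cF^n$ and $\|\eta\|=O(|w|^{-a})$ with $a<1$, then $\eta$ is regular.
\end{corr}

\begin{proof}
Let $f_0$ be the projection of $\gamma(w)^{-1}e^{-zN}\eta$ to a fixed complement of $F^n_\infty$. It is single-valued and holomorphic on $\Delta^*$, and $o(|w|^{-1})$ by Lemma~\ref{lem:mod}. So it extends over $0$, and we take $f=\gamma f_0$.
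\end{proof}

\subsection{Boundedness in the lowest weight}

A \term{constant subvariation} is a conjugation-stable space of global flat sections that is a mixed Hodge substructure of every fiber, with Hodge filtration independent of the fiber. Its elements have constant Deligne components and constant norm.

\begin{prop}\label{prop:bounded}
Let $\ell$ be the lowest weight of $\cV$, let $\pr:\cV\to\cV/W_\ell$ be the projection, and let $C$ be a constant subvariation of $\cV/W_\ell$. Let $\eta$ be flat modulo $\cF^n$ and regular, and suppose that $\pr\eta$ is a flat section belonging to $C$. Then $\|\eta\|$ is bounded near $w=0$.
\end{prop}

\begin{proof}
By (A3), $C$ is a substructure of the limit mixed Hodge structure of $\cV/W_\ell$, and $M=W$ on $C$. Hence $V'=\pr^{-1}C$ and $K=V'\cap\ker N$ are substructures of $(V,F_\infty,M)$, the space $V'$ is $N$-stable, and
\begin{equation}\label{eq:MW}
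K\cap M_k\subset W_{\max(k,\ell)} .
\end{equation}

\emph{Step 1: every $v\in K$ has bounded norm.} For $v\in K\cap W_\ell$ this is (A1). By \eqref{eq:MW} we may therefore assume that $v$ lies in the Deligne summand $I^{p,q}$ of $K$, with $p+q>\ell$.

The operator $\gamma_z=e^{zN}\gamma(w)e^{-zN}$ preserves $W$ and sends $F^a_\infty\cap\ker N$ into $F^a(z)$. Its conjugate sends $\bar F^b_\infty\cap\ker N$ into $\bar F^b(z)$. Both differ from $1$ by $|w|$ times a moderate operator. By Lemma~\ref{lem:mod} they move any fixed vector by an amount that tends to $0$ in the norm $\|\cdot\|_{F(z)}$. In particular the distance from $v$ to $F^p(z)$ in this norm is bounded.

By \eqref{eq:psi} and \eqref{eq:psi2}, applied to $K$, the vector $v$ is a sum of an element of $K\cap\bar F_\infty^q\cap M_{p+q}$ and of elements of the spaces $K\cap\bar F^{k-p+1}_\infty\cap M_k$. The terms with $k\le\ell$ lie in $K\cap W_\ell$ and are bounded. In the other terms \eqref{eq:MW} allows us to replace $M$ by $W$, so $\bar\gamma_z$ sends them into $\Psi^{p,q}(z)$. Thus the distance from $v$ to $\Psi^{p,q}(z)$ is bounded too.

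By \eqref{eq:psi2} and orthogonality, all Deligne components of $v$ at $F(z)$ are bounded, except possibly the one of type $(p,q)$. Since $p+q>\ell$, that one has norm at most $\|\pr v\|$, which is constant.

\emph{Step 2: reduction to Step 1.} Write $\eta\equiv e^{zN}f(w)$. We may subtract from $f$ any function $\gamma(w)v'$ with $v'\in F^n_\infty$. The element $c=\pr\eta$ is killed by $N$, so $\pr f(w)\equiv c$ modulo $\pr(\gamma(w)F^n_\infty)$. This persists at $w=0$. After a first subtraction we may thus assume $f(0)\in V'$.

The derivative $e^{zN}(Nf+2\pi\ii wf')$ of $e^{zN}f$ lies in $F^{n-1}(z)$. Hence $Nf(0)\in F_\infty^{n-1}$. As $N:V'\to V'$ is a morphism of type $(-1,-1)$, it is strict, and $Nf(0)=Nv'$ for some $v'\in F^n_\infty\cap V'$. After a second subtraction, $v=f(0)$ lies in $K$.

Now $e^{zN}f(w)-v=e^{zN}(f(w)-f(0))$ is $|w|$ times a moderate function. Since $\eta$ is the orthogonal projection of $e^{zN}f$ to $\bigoplus_{p<n}U^p$, we get $\|\eta\|\le\|v\|_{F(z)}+o(1)$.
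\end{proof}

\subsection{Global sections}

\begin{thm}\label{thm:fixed}
Let $\cV$ be an admissible variation on a compactifiable manifold $S$.
\begin{enumerate}
\item Let $\eta$ be flat modulo $\cF^n$. Suppose that on each transversal disk $\eta$ becomes regular after some finite base change making the monodromy unipotent. Then $\|\eta\|$ is constant and each $\eta^p$ is flat.
\item The global flat sections of $\cV$ form a constant subvariation.
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on the number of weights, starting from $\cV=0$. Let $\ell$ be the lowest weight. By induction the global flat sections of $\cV/W_\ell$ form a constant subvariation $C$, and $\pr\eta\in C$. By Proposition~\ref{prop:bounded}, $\|\eta\|$ is bounded near the center of each transversal disk. Corollary~\ref{cor:liou} gives (1).

By (1) with $n\gg0$, the space $C'$ of global flat sections of $\cV$ is a direct sum of subspaces $C'^p$ lying in $U^p$ at every point. So the induced Hodge filtration of $C'$ is constant. The projectors onto the $U^p$ preserve $C'\cap W_k$. Hence the conjugation-stable subspace $\gr^W_kC'$ is a Hodge substructure of each fiber of $\gr_k^W\cV$, with Hodge filtration induced by that of $C'$. This proves (2).
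\end{proof}

\section{Deformations of mixed period maps}\label{sec:def}

\subsection{Set-up}

We keep $S$, $D$ and $\rho$ fixed. A \term{family} of period maps over a complex space $T$ is a $\rho$-equivariant holomorphic map $\Phi:\tilde S\times T\to D$ that satisfies Griffiths transversality in the directions of $S$. For smooth $T$, the family is \term{horizontal} if transversality holds in all directions.

An \term{infinitesimal deformation} of $F$ is a family over $\operatorname{Spec}\bC[\epsilon]/(\epsilon^2)$ extending $F$. Locally it has the form $(1+\epsilon\xi)F$, where $\xi$ is a holomorphic section of $\geg(\cH)$, unique modulo $\cF^0$. Conjugating $\nabla$ by $1+\epsilon\xi$ gives $\nabla+\epsilon\nabla\xi$, so transversality means $\nabla\xi\in\Omega_S^1\otimes\cF^{-1}$. Thus \emph{infinitesimal deformations are the sections $\eta$ of $\geg(\cH)$ that are flat modulo $\cF^0$}. The horizontal ones are the sections of $U^{-1}$ with $\bar\del\eta=0$ that commute with the Higgs field $\theta$ of $\cH$, as in \cite{pp}.

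For $S$ compactifiable, a family is \term{admissible} if
\begin{itemize}
\item all its members are admissible, and
\item for each boundary disk with unipotent monodromy $e^N$ (see Appendix~\ref{app}) and each Artinian subspace $T_0\subset T$, the map $e^{-zN}\Phi$ extends to $\Delta\times T_0\to\check D$.
\end{itemize}
We shall see that for reduced $T$ the first condition implies the second. For an infinitesimal deformation the second condition says that $\eta\equiv e^{z\ad N}f(w)$ modulo $\cF^0$, with $f:\Delta\to\geg$ holomorphic. In particular $\eta$ is then a regular section of $\End\cH$.

\subsection{Arbitrary period maps}

\begin{thm}[Main Theorem I]\label{thm:I}
Let $F$ be a period map on a connected complex manifold $S$ and let $\eta$ be an infinitesimal deformation of $F$. Then one of the following holds.
\begin{enumerate}
\item The section $\eta$ is flat and has constant norm. The maps $e^{t\eta}F$, for small $|t|$, form a family of period maps tangent to $\eta$, which is horizontal if $\eta$ is.
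\item Some $\|\eta_\ell\|$ is a non-constant plurisubharmonic function.
\end{enumerate}
Case \textup{(1)} holds if $S$ is compactifiable and $\|\eta\|=o(\log|w|^{-1})$ on each transversal disk.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:psh} and Corollary~\ref{cor:liou}, only the assertion about $e^{t\eta}F$ remains; this construction is due to Faltings \cite{fal}. As $\eta\in\gz$, the map $e^{t\eta}F:\tilde S\to\check D$ is holomorphic, equivariant and satisfies transversality.

Membership in $D$ is tested on $\gr^W$. Each $D_k$ is open in $\check D_k$ and homogeneous under the real isometry group of $Q_k$. So there is an $r>0$ such that $e^\xi x\in D$ whenever $x\in D$, $\xi\in\geg$ and $\|\xi\|_x<r$. Hence $e^{t\eta}F$ maps to $D$ for $|t|\,\|\eta\|<r$.

Finally, if $\eta$ sends $F^p$ to $F^{p-1}$, then it sends $e^{t\eta}F^p$ to $e^{t\eta}F^{p-1}$.
\end{proof}

\subsection{Comparing two period maps}

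From now on $S$ is compactifiable and $F$ is admissible. Let $E=\End^\Gamma(H_\bC)$, let $Z_\bC$ be the centralizer of $\Gamma$ in $G_\bC$, and put $Z=Z_\bC\cap G$. By Theorem~\ref{thm:fixed}, $E$ and $\gz=E\cap\geg$ carry mixed Hodge structures that do not depend on $s\in\tilde S$.

For $x,x'\in D$, the component of the identity in $U^r\Hom(H_x,H_{x'})$ is
\[
a^r(x,x')=\sum_p\pi^{p+r}_{x'}\pi^p_x,\qquad\text{and}\qquad\sum_rr\,a^r(x,x')=P_{x'}-P_x .
\]
Put $a=a^0(x,x')$ and $b=a^0(x',x)$. Let $\Omega\subset D\times D$ be the open set where $1-ba$ has spectral radius $<1$. On $\Omega$ define, by the binomial series,
\[
g(x,x')=a\,(ba)^{-1/2}.
\]
This is the classical intertwiner of nearby projections \cite[I.4.6]{kato}. It is continuous and $g(x,x)=1$.

\begin{lemma}\label{lem:g}
The element $g=g(x,x')$ belongs to $G$ and $gP_xg^{-1}=P_{x'}$; in particular $gx=x'$. If $\gr^Wx=\gr^Wx'$, then $(x,x')\in\Omega$ and $\gr^Wg=1$.
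\end{lemma}

\begin{proof}
We have $aP_x=P_{x'}a$ and $bP_{x'}=P_xb$. So $ba$ commutes with $P_x$, and $gP_x=P_{x'}g$. All the projectors preserve $W$. On $\gr_k^W$, both the complex conjugate and the $Q_k$-transpose of $\pi^p$ are equal to $\pi^{k-p}$. Hence $a$ and $b$ are real on $\gr^W_k$ and are transposes of each other. It follows that $g$ is a real isometry there. If $\gr^Wx=\gr^Wx'$, then $a$ and $b$ induce the identity on $\gr^W$, and $1-ba$ is nilpotent.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $F'$ be a period map with monodromy $\rho$.
\begin{enumerate}
\item If $F'$ is admissible, then $h_{F'}\le c\,h_F$ for some constant $c$.
\item If $h_{F'}\le c\,h_F$, then $P_{F'(s)}-P_{F(s)}$ is independent of $s$ and lies in $E$.
\item If $F'$ is admissible and $(F(o),F'(o))\in\Omega$, then $g=g(F(o),F'(o))$ lies in $Z$ and $F'=gF$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity is a global flat section of $\Hom(\cH,\cH')$, and its norm is bounded exactly when $h_{F'}\le c\,h_F$ for some $c$. So (1) follows from Theorem~\ref{thm:fixed}. Under the hypothesis of (2), Corollary~\ref{cor:liou} shows that each $a^r(F(s),F'(s))$ is flat, that is, a constant element of $E$. This gives (2). In (3) we may also exchange $F$ and $F'$, so that both $a$ and $b$ are constant elements of $E$. Then $g(F(s),F'(s))$ is defined for all $s$ and is a constant element of $E\cap G=Z$.
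\end{proof}

Put $P=P_{F(o)}$ and
\[
D_\rho=\{x\in D\mid P_x-P\in E\}.
\]

\begin{prop}\label{prop:exist}
Let $x\in D_\rho$ and $A=P_x-P$. Then
\[
F_x^p(s)=\bigoplus_{j\ge p}\ker(P_{F(s)}+A-j)
\]
defines an admissible period map $F_x$ with monodromy $\rho$ and $F_x(o)=x$.
\end{prop}

\begin{proof}
Equivariance and $F_x(o)=x$ are clear.

\emph{Step 1: $F_x$ has values in $D$.} If $e\in U^rE$, then $e\,\pi^p_{F(s)}=\pi^{p+r}_{F(s)}e$ for all $s$. So $E$ commutes with every $a^0(F(s),F(s'))$, and hence with $g(F(s),F(s'))$ when $s'$ is close to $s$. Composing such elements along a path from $o$ to $s$, we find $m_s\in G$ that commutes with $E$ and satisfies $m_sPm_s^{-1}=P_{F(s)}$. Then $P_{F(s)}+A=m_sP_xm_s^{-1}$, and so $F_x(s)=m_sx\in D$.

\emph{Step 2: reduction to commuting gradings.} The algebra $W_0E$ contains $A$ and is stable under $\ad P$. The pairs $(c^P\lambda,c)$ with $c\in\bC^*$ and $\lambda\in(W_0E)^\times$ therefore form an algebraic subgroup of $\operatorname{GL}(H_\bC)\times\bC^*$. Its Lie algebra contains $(P_x,1)$. So the group contains both tori $\{(c^P,c)\}$ and $\{(c^{P_x},c)\}$.

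Maximal tori are conjugate, so there is a $\lambda\in(W_0E)^\times$ such that $\lambda P_x\lambda^{-1}$ commutes with $P$. Then
\[
B=\lambda P_x\lambda^{-1}-P=\lambda A\lambda^{-1}+[\lambda,P]\lambda^{-1}
\]
lies in $W_0E$, commutes with $P$, and is semisimple with integer eigenvalues. Conjugating by $m_s$ gives $[B,P_{F(s)}]=0$ and $\lambda(P_{F(s)}+A)\lambda^{-1}=P_{F(s)}+B$. If $e_j$ is the spectral projector of $B$ for the eigenvalue $j$, we obtain
\begin{equation}\label{eq:shift}
F_x^p(s)=\lambda^{-1}\bigoplus_je_jF^{p-j}(s).
\end{equation}
The operators $\lambda$ and $e_j$ are constant. Hence $F_x$ is holomorphic and satisfies transversality.

\emph{Step 3: admissibility.} Take a boundary disk with unipotent monodromy $e^N$. The relative weight filtration depends only on $(N,W)$, so it exists. The map $\psi=e^{-zN}F$ extends to $\Delta\to\check D$, so the $\psi^p\cap W_k$ are holomorphic subbundles over $\Delta$.

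The idempotents $e_j$ commute with $N$ and preserve $F$ and $W$. So they preserve these subbundles, and each $e_j(\psi^p\cap W_k)$ is again a subbundle over $\Delta$. Also $\lambda$ commutes with $N$ and preserves $W$. By \eqref{eq:shift} the filtration $e^{-zN}F_x$ extends over $\Delta$, and its intersections with the $W_k$ have constant rank. The induced filtrations of $\gr^W_k$ thus extend continuously, and they stay in the compact set $\check D_k$. So the limit lies in $\check D$.
\end{proof}

\subsection{The moduli space of admissible period maps}

\begin{thm}[Main Theorem II]\label{thm:II}
Let $S$ be compactifiable and let $F$ be an admissible period map with monodromy $\rho$.
\begin{enumerate}
\item The map $x\mapsto F_x$ is a bijection from $D_\rho$ to the set of admissible period maps with monodromy $\rho$. Its inverse is evaluation at $o$.
\item $D_\rho$ is a closed complex submanifold of $D$, with $T_xD_\rho=\gz/F^0_x\gz$. It has finitely many components, and each is an orbit of the identity component $Z^\circ$ of $Z$.
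\item The $F_x$ form an admissible family over $D_\rho$. Every admissible family $\Phi$ over a complex space $T$ is its pull-back by a unique holomorphic map $\phi:T\to D_\rho$. For reduced $T$ it is enough that all members of $\Phi$ are admissible. For smooth $T$, the family is horizontal if and only if $\phi:T\to D$ is horizontal.
\item A period map $F'$ with monodromy $\rho$ is admissible if and only if $h_{F'}\le c\,h_F$ for some constant $c$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) and (4). If $h_{F'}\le c\,h_F$, then Lemma~\ref{lem:compare}(2) shows that $x=F'(o)$ lies in $D_\rho$ and that $F'=F_x$. Both statements now follow from Lemma~\ref{lem:compare}(1) and Proposition~\ref{prop:exist}.

(2) The set $D_\rho$ is closed in $D$ and semi-algebraic, so it has finitely many components. The group $Z$ acts on the admissible period maps with monodromy $\rho$, hence on $D_\rho$.

Fix $x\in D_\rho$. Since $\gr_0^W\gz$ is a real Hodge structure of weight $0$, we have
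\[
\gz=\gz_\bR+W_{-1}\gz+F^0_x\gz .
\]
The first two summands lie in the Lie algebra of $Z$. So the orbit maps of $Z$ and of $Z_\bC$ at $x$, which have constant rank, both have differential with image $\gz/F^0_x\gz$. Small neighborhoods of $1$ in the two groups therefore sweep out the same germ of complex submanifold $O\subset D_\rho$. Conversely, apply Lemma~\ref{lem:compare}(3) to $F_x$. Any $x'\in D_\rho$ close to $x$ is equal to $g(x,x')x$, with $g(x,x')\in Z$ close to $1$. Thus $D_\rho=O$ near $x$, and the $Z^\circ$-orbits are open in $D_\rho$.

(3) Let $c\in Z_\bC$ be close to $1$. Then $g(x,cx)^{-1}c$ is close to $1$ and fixes $x$, so it is the exponential of an element of $F_x^0\gz$. The Hodge filtration that $F_x(s)$ induces on $\gz$ does not depend on $s$, so this exponential fixes every $F_x(s)$. With Lemma~\ref{lem:compare}(3) we get
\begin{equation}\label{eq:equiv}
F_{cx}=cF_x\qquad\text{for $c\in Z_\bC$ close to $1$.}
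\end{equation}
The map $c\mapsto cx$ has a local holomorphic section over $D_\rho$. So \eqref{eq:equiv} shows that the $F_x$ form a holomorphic and admissible family.

Given $\Phi$, we must take $\phi=\Phi(o,\cdot)$ and prove that $\phi$ factors through $D_\rho$ and that $\Phi=F_\phi$. For reduced $T$ this can be checked on points, where it is (1). In general, by Krull's intersection theorem, it can be checked on Artinian subspaces.

So let $T=\operatorname{Spec}R$ with $R$ local Artinian, and let $F_x$ be the central member. By \eqref{eq:equiv} it suffices to show that $\Phi=cF_x$ for some $c\in Z_\bC(R)$ reducing to $1$. We use induction on the length of $R$. Choose $\epsilon\ne0$ in the maximal ideal and killed by it. By induction, and because $Z_\bC$ is smooth, we may assume $\Phi\equiv F_x$ modulo $\epsilon$. Then $\Phi$ is defined over the subring $\bC\oplus\bC\epsilon$, so it is given by an admissible infinitesimal deformation $\eta$ of $F_x$. Theorem~\ref{thm:fixed}, applied to the endomorphism variation of $F_x$, gives $\eta\in\gz$. Hence $\Phi=(1+\epsilon\eta)F_x$ has the required form.

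Finally let $T$ be smooth. By \eqref{eq:equiv}, a derivative of $\Phi$ along $T$ is represented for all $s$ by one element of $\gz$. Whether this element lies in $F^{-1}\gz$ does not depend on $s$.
\end{proof}

\begin{corr}\label{cor:closed}
In any family of period maps over a reduced complex space $T$, the admissible members are parametrized by a closed analytic subset of $T$.
\end{corr}

\begin{proof}
If there is an admissible member, the subset consists of the $t$ with $\phi(t)=\Phi(o,t)\in D_\rho$ and $\Phi(s,t)=F_{\phi(t)}(s)$ for all $s$.
\end{proof}

\begin{rmk}
Suppose that $S$ carries no non-constant continuous plurisubharmonic function. By \cite{gr} this is so if $S$ has a normal compactification with boundary of codimension $\ge2$. Then Corollary~\ref{cor:liou}(b) gives the conclusions of Theorem~\ref{thm:fixed} for all variations and all $\eta$. The proofs above then show that Theorem~\ref{thm:II}(1)--(3) holds with the word ``admissible'' deleted throughout.
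\end{rmk}

\subsection{Infinitesimal deformations and conditions for rigidity}

\begin{thm}[Main Theorem III]\label{thm:III}
Let $S$ be compactifiable, $F$ admissible, and $\eta$ an infinitesimal deformation of $F$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\eta$ is flat.
\item[(b)] $\|\eta\|$ is constant.
\item[(c)] On each transversal disk $\|\eta\|=O(|w|^{-a})$ for some $a<1/m$, where $m$ is the order of the semisimple part of the monodromy of $\cH$ on that disk.
\item[(d)] $\eta$ is tangent to a family over a disk whose members are all admissible.
\item[(e)] $\eta$ is admissible.
\end{enumerate}
These $\eta$ form the space $\bigoplus_{p<0}U^p\gz\simeq\gz/F^0\gz$. The horizontal ones form $\bigoplus_q\gz^{-1,q}$, and each of them is tangent to a horizontal admissible family.
\end{thm}

\begin{proof}
Theorem~\ref{thm:fixed}, applied to $\End\cH$, gives (a)$\Rightarrow$(b) and (e)$\Rightarrow$(a). Clearly (b)$\Rightarrow$(c). Under (c), Corollary~\ref{cor:reg} shows that $\eta$ is regular after the base change of degree $m$, so Theorem~\ref{thm:fixed} gives (a). Under (a) and (b), the family $e^{t\eta}F$ of Theorem~\ref{thm:I} is admissible, since $\eta$ commutes with the monodromy; this gives (d). Finally (d)$\Rightarrow$(e) by Theorem~\ref{thm:II}(3).

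The Deligne splitting of $\gz$ does not depend on $s$, so every element of $\bigoplus_{p<0}U^p\gz$ is an infinitesimal deformation. The last assertion is part of Theorem~\ref{thm:I}.
\end{proof}

We call $F$ \term{rigid} if every admissible family over a connected manifold that contains $F$ is constant. We call it \term{horizontally rigid} if this holds for horizontal admissible families.

\begin{corr}\label{cor:rigid}
Let $S$ be compactifiable and $F$ admissible.
\begin{enumerate}
\item $F$ is rigid if and only if $\gz$ is pure of type $(0,0)$.
\item $F$ is horizontally rigid if and only if $\gz^{-1,q}=0$ for all $q$.
\item The admissible period maps with the same monodromy and the same graded variations as $F$ are the $e^\xi F$ with $\xi\in W_{-1}\gz$. They all coincide with $F$ if and only if $W_{-1}\gz=0$.
\end{enumerate}
\end{corr}

\begin{proof}
By Hodge symmetry, a real mixed Hodge structure of weights $\le0$ that is equal to its $F^0$ is pure of type $(0,0)$. With Theorem~\ref{thm:II} this gives (1). In (2), necessity follows from Theorem~\ref{thm:III}. Conversely, if $\gr_F^{-1}\gz=0$ at $F(o)$, then the same holds on the orbit $Z^\circ F(o)$, so horizontal maps to this orbit are locally constant. The first part of (3) follows from Lemmas~\ref{lem:g} and \ref{lem:compare}(3). For the second, apply the opening remark to $W_{-1}\gz$.
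\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The growth conditions are optimal}

Let $V$ be a polarized real Hodge structure of weight $-1$ with $V^{-1,0}=\bC\omega$ and $V^{0,-1}=\bC\bar\omega$. Let $H=\bR e\oplus V$ with $W_{-1}=V$ and $\gr^W_0=\bR(0)$, normalized by $\|\omega\|=\|e\|=1$. A point of $D$ is determined by $F^0$, and all holomorphic maps to $D$ are horizontal.

\begin{exmple}\label{ex:pole}
Let $S=\bC^*$ with $w=e^{2\pi\ii z}$, and let $m\ge1$. Let the monodromy fix $e$ and multiply $\omega$ by $\exp(-2\pi\ii/m)$. The filtrations
\[
F_t^0(z)=\bC\,\bigl(e+t\exp(-2\pi\ii z/m)\,\omega\bigr)+\bC\,\bar\omega
\]
form a horizontal family. The member $F_0$ is admissible, but for $t\neq0$ there is no limit Hodge filtration at $w=0$. The derivative at $t=0$ has norm $|w|^{-1/m}$, which is not constant and is bounded near $w=\infty$. So $a=1/m$ cannot be allowed in Theorem~\ref{thm:III}(c).
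\end{exmple}

\begin{exmple}\label{ex:log}
This example is based on Serre's description of $(\bC^*)^2$ as a vector extension of an elliptic curve. Choose a lattice $V_\bZ\subset V$ and let $S=V_\bC/V_\bZ\simeq(\bC^*)^2$. Let $\lambda\in V_\bZ$ act trivially on $V$ and by $e\mapsto e+\lambda$. For $|t|<1$ and $\zeta=\alpha\omega+\beta\bar\omega\in V_\bC$ put
\[
F_t^0(\zeta)=\bC\,(e+\zeta)+\bC\,(\bar\omega+t\omega).
\]
For $t=0$ the space $I^{0,0}$ is spanned by the real vector $e'=e+\zeta+(\bar\alpha-\beta)\bar\omega$. The derivative $\eta$ at $t=0$ sends $\bar\omega$ to $\omega$ and $e'$ to $(\bar\alpha-\beta)\omega$. Hence
\[
\|\eta_0\|=1,\qquad\|\eta_{-1}\|=|\bar\alpha-\beta|=O(\log|w|^{-1}).
\]
Every element of $\gz$ vanishes on $V$, so $\eta$ is not even congruent modulo $\cF^0$ to a flat section. Thus $o$ cannot be replaced by $O$ in Theorem~\ref{thm:I}, and the admissibility of $F$ cannot be dropped from Theorem~\ref{thm:III}. Here it is the relative weight filtration that fails to exist.
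\end{exmple}

\subsection{Normal functions and higher normal functions}

Let $0\to\cV\to\cH\to\bR(0)\to0$ be an admissible extension on a compactifiable $S$, with $\cV$ pure of any negative weight. Let $[\nu]\in H^1(\pi_1(S),V_\bC)$ be its class.

\begin{prop}
The centralizer $\gz$ has graded pieces
\[
W_{-1}\gz=V_\bC^\Gamma,\qquad\gr^W_0\gz=\mathfrak s:=\{\alpha\in\End^\Gamma(V_\bC,Q)\mid\alpha[\nu]=0\},
\]
where $\End(V_\bC,Q)$ denotes the infinitesimal isometries. The period map is rigid if and only if $V^\Gamma=0$ and $\mathfrak s$ has type $(0,0)$. It is horizontally rigid if and only if $\gr_F^{-1}V_\bC^\Gamma=0$ and $\mathfrak s^{-1,1}=0$.
\end{prop}

\begin{proof}
Lift the generator of $\bR(0)$ to $e\in H$ and write $\gamma e=e+\nu(\gamma)$. An element of $\geg$ is given by its restriction $\alpha$ to $V_\bC$ and by the image $v\in V_\bC$ of $e$. It commutes with $\Gamma$ if and only if $\alpha$ does and $\alpha\nu(\gamma)=\gamma v-v$ for all $\gamma$. Now apply Corollary~\ref{cor:rigid}.
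\end{proof}

\begin{exmple}
Let $\mathcal A$ be the first homology of a non-isotrivial algebraic family of elliptic curves with a non-torsion section. The monodromy of $\mathcal A$ is absolutely irreducible, and the section has a class $[\nu]\ne0$. Let $L$ be a polarized Hodge structure with $h^{-1,1}=h^{0,0}=h^{1,-1}=1$, and let $l\neq0$ be a real vector in $L^{0,0}$.

The pure variation $\mathcal A\otimes L$ has centralizer $\mathfrak{so}(L)$, so it is not horizontally rigid. The normal function $\nu\otimes l$ has $\gz\simeq\mathfrak{so}(l^\perp)$, which has type $(0,0)$, so it is rigid.
\end{exmple}

\subsection{Complements of divisors and unipotent variations}

If $\cH$ has just two weights $j<k$, then
\[
W_{-1}\gz=\Hom_\Gamma(\gr^W_k,\gr_j^W).
\]
By Corollary~\ref{cor:rigid}(3) the extension data are rigid exactly when this space vanishes. This applies to complements of smooth divisors, with no inequality between ranks as in \cite[\S7.1]{pp}. For a family of punctured curves $\gr^W_2$ has finite monodromy. So the extension data are rigid, for any number of punctures, as soon as $\gr^W_1$ has no non-zero local subsystem with finite monodromy.

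At the other extreme, suppose that $\Gamma$ acts trivially on $\gr^W$ and that there are at least two weights. Then every map from the highest graded piece to the lowest lies in $\gz$, so the period map is never rigid. For the variation dual to $J_x/J_x^3$, where $J_x$ is the augmentation ideal of the fundamental group of a projective manifold with $b_1\ne0$, some of these maps have type $(-1,0)$. They translate the extension class by a constant. The rigidity stated in \cite[Proposition 7.4.1]{pp} can therefore hold only up to such translations.

\appendix
\section{Admissibility}\label{app}

A variation on $\Delta^*$ with unipotent monodromy $e^N$ and period map $F(z)$, $w=e^{2\pi\ii z}$, is \term{admissible} if $e^{-zN}F(z)$ extends to a holomorphic map $\psi:\Delta\to\check D$ and the relative weight filtration $M=M(N,W)$ exists. One puts $F_\infty=\psi(0)$.

Let $S\subset\bar S$ be compactifiable. A \term{boundary disk} is a holomorphic map $\Delta\to\bar S$ that sends $\Delta^*$ into $S$. A variation on $S$ is admissible if its monodromy on each boundary disk is quasi-unipotent and its pull-back is admissible whenever that monodromy is unipotent \cite{sz,kas}. This is the convention of \cite{pp}.

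We use the following facts about variations on $\Delta^*$ with unipotent monodromy.
\begin{enumerate}
\item[(A1)] In a pure polarized variation, the Hodge norm of a multivalued flat section is $O(y^\kappa)$ on vertical strips for some $\kappa$. It is bounded as $y\to\infty$ if the section is killed by $N$ \cite[Theorem 6.6, Corollary 6.7]{sch}; see \cite{ss} for a treatment without a lattice. Applying the upper bound to the dual variation gives $y^{-\kappa}|v|\le\|v\|\le y^\kappa|v|$ for suitable $\kappa$ and large $y$.
\item[(A2)] Duals and tensor products of admissible variations are admissible \cite[Appendix]{sz}, \cite{kas}. So are the quotients $\cV/W_\ell$, by the definition.
\item[(A3)] For an admissible variation, $(F_\infty,M)$ is a mixed Hodge structure and $N$ is a morphism of type $(-1,-1)$. Morphisms of admissible variations induce morphisms of these limit structures \cite[\S3 and Appendix]{sz}, \cite{kas}.
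\end{enumerate}

\end{document}
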